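# Elliptic Dynamical Decoupling and the Optimal Error of a Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stored qubit loses phase coherence to its environment, and trains of $\pi$ pulses are a standard remedy [1]. When the noise has a sharp frequency cutoff, Uhrig's analytic timings [2] work well, and Biercuk *et al.* [3] showed that locally optimized timings work better. Such sequences come from searches [3–5], which do not certify how much further the error could fall. We determine the global optimum up to polynomial factors and attain it with an explicit sequence, whose pulses lie at the projections of equally spaced points on an ellipse. At a fixed pulse rate, its error is smaller than that of Uhrig's sequence by a factor exponential in the pulse number. Exponential suppression also persists for storage times longer by a factor of $\pi/2$, which is the most possible. When pulses must be separated by at least $\tau_{\min}$ and the cutoff is $\omega_c$, the least achievable error is $\exp[-\pi^3/(4\omega_c\tau_{\min})]$ up to powers of $\omega_c\tau_{\min}$, and it is attained at arbitrarily long storage times. This fixes the constant left undetermined in the limit of Khodjasteh, Erdélyi and Viola [5]. The construction extends to the first-order filter functions of multi-axis and bounded-strength controls. All results are analytic.

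---

We study a qubit with Hamiltonian $H=\frac12[\Omega+\beta(t)]\sigma_Z$, where $\beta$ is stationary Gaussian noise. A sequence of $n\ge1$ instantaneous $\pi$ pulses divides the storage time $\tau$ into $N=n+1$ free-precession periods, on which a function $y(t)$ alternates between $+1$ and $-1$. In the conventions of Ref. [3], the final coherence is $e^{-\chi}$, with [2,6]

$$
\chi=\frac2\pi\int_0^\infty\frac{S_\beta(\omega)}{\omega^2}F(\omega\tau)\,d\omega,\qquad
F(\omega\tau)=\omega^2\left|\int_0^\tau y(t)e^{i\omega t}dt\right|^2. \tag{1}
$$

The same formula describes dephasing by a thermal bosonic bath.

We call a spectrum *sharply cut off* if it vanishes above $\omega_c$, has finite total power, and obeys $S_\beta\ge A\omega^s$ on $(0,\omega_c)$ for some $A>0$ and $s\ge0$. Examples are an ohmic spectrum and a $1/\omega$ spectrum that levels off at low frequency. We also use the spectrum-independent *leakage*

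$$
\varepsilon=\int_0^{\omega_c}\sqrt{F(\omega\tau)}\,\frac{d\omega}{\omega}. \tag{2}
$$

Uhrig's sequence (UDD) cancels the first $n$ moments of $y$, which makes $F$ as flat as possible at $\omega=0$ [2]. Locally optimized decoupling (LODD) instead minimizes $\chi$ by a simplex search [3]. Later work minimized the area under $F$ [4], added timing constraints [5], or solved optimality equations numerically for particular spectra [7]. Rigorous results include error bounds for UDD [8] and near-minimal pulse counts for a given order of moment cancellation [9]. To our knowledge, the smallest error over a whole noise band has not been determined as a function of $n$ and $\omega_c\tau$.

Our sequence has a geometric description. UDD divides a semicircle with diameter $[0,\tau]$ into $N$ equal arcs and projects the division points onto the diameter. We replace the semicircle by half of an ellipse with major axis $[0,\tau]$, again using arcs of equal length.

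To set the eccentricity $k$, choose a design frequency $\omega_d<\pi N/\tau$, equal to $\omega_c$ unless stated otherwise. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals. The *elliptic sequence* has pulses at the times $t_1,\dots,t_n$ given by

$$
\frac{k}{\mathbf E(k)}=\frac{\omega_d\tau}{\pi N},\qquad
t_j=\tau\sin^2\frac{\theta_j}{2},\qquad
\int_0^{\theta_j}\!\sqrt{1-k^2\cos^2\theta}\,d\theta=\frac{2j}{N}\mathbf E(k). \tag{3}
$$

It becomes UDD as $k\to0$ and periodic decoupling as $k\to1$. Its performance is governed by the exponent

$$
\Gamma=\frac{\pi N}{2}\,\frac{\mathbf K(k')-\mathbf E(k')}{\mathbf E(k)}
=\frac{\pi^2N}{4}\int_k^1\frac{du}{u\,\mathbf E(u)^2},\qquad k'=\sqrt{1-k^2}. \tag{4}
$$

Several features of this construction have precedents. Timings that crowd at the ends and are nearly uniform in the middle were found numerically in Ref. [5], and a related interpolated protocol appears in Ref. [10]. The arc length in Eq. (3) is the WKB phase of the prolate spheroidal functions. The last integral in Eq. (4) is the decay exponent that Bonami and Karoui obtained for the prolate eigenvalues [11]. Gaining a factor of $\pi/2$ by redistributing Chebyshev points is familiar in numerical analysis [12]. Our contribution is to prove that a function restricted to the values $\pm1$ attains the exponent (4), and that no function with as few sign changes does better.

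We first bound the filter function of the elliptic sequence (all proofs are in Methods). For $0\le\omega\le\omega_d$,

$$
\sqrt{F(\omega\tau)}\le40N^2e^{-\Gamma}\,\frac{\omega}{\omega_d}. \tag{5}
$$

If $\Gamma\ge1$ and $0\le\omega<\omega_d$, there is also a bound with no factor of $N$:

$$
\sqrt{F(\omega\tau)}\le6(1+\Gamma)e^{-\Gamma}\,\frac{\omega}{\omega_d-\omega}. \tag{6}
$$

Our central result is the converse. If $\omega_c\tau<\pi N$, then *every* sequence of duration $\tau$ with at most $n$ pulses has

$$
\varepsilon\ge\frac{(\omega_c\tau)^2}{720N^3}\,e^{-\Gamma}. \tag{7}
$$

In fact, Eq. (7) holds for a sequence with any number of pulses, unless it places a pulse inside each of the $N$ free periods of the elliptic sequence.

These bounds locate the global optimum of the LODD problem. Fix a sharply cut off spectrum, and let $\chi_{\rm opt}$ be the infimum of $\chi$ over sequences with at most $n$ pulses. Uniformly for $2\le\omega_c\tau<\pi N$,

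$$
-\ln\chi_{\rm opt}=2\Gamma+O(\ln N), \tag{8}
$$

and the elliptic sequence satisfies the same relation. Detailed knowledge of the spectrum can therefore gain at most a power of $N$ over knowledge of the cutoff alone. The range of storage times cannot be extended: for $\omega_c\tau\ge\pi N$, every sequence with at most $n$ pulses has

$$
\varepsilon\ge\frac1{13}\left(1-\frac{\pi N}{\omega_c\tau}\right). \tag{9}
$$

The gain over UDD is exponential. At fixed $\rho=\omega_c\tau/2N<1$, UDD has $-\ln\chi=2\Gamma_U+O(\ln N)$, where

$$
\Gamma_U=N\left[\operatorname{arcosh}(1/\rho)-\sqrt{1-\rho^2}\right]. \tag{10}
$$

The ratio $e^{2(\Gamma-\Gamma_U)}$ decreases from $4^N$ as $\rho\to0$ to about $2.2^N$ at $\rho=1$. For $1\le\rho<\pi/2$, UDD gives no exponential suppression, while the elliptic sequence still does. The factor $\pi/2$ is consistent with the coherence-time extension of about $1.5$ seen in numerical optimization with up to about 20 pulses [4].

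In many devices the spacing of pulses is more restrictive than their number. For free periods no shorter than $\tau_{\min}$, Khodjasteh, Erdélyi and Viola [5] proved an error floor of the form $e^{-\kappa/(\omega_c\tau_{\min})}$ with an unspecified constant $\kappa$. They proved that UDD achieves $\kappa=2/e^2$, and they fitted its numerical performance with $\kappa=3$. UDD reaches its best value only near one storage time. Repeating a fixed block gives a plateau at long times [13], at a level that depends on the block.

We find that the sharp constant is $\kappa=\pi^3/4\approx7.75$, whereas Eq. (10) limits UDD asymptotically to about $2.73$. Define $\Gamma_*=\pi^3/(8\omega_c\tau_{\min})$. Whatever its duration and pulse number, a sequence whose first free period lasts at least $\tau_{\min}$ has

$$
\varepsilon\ge\frac{e^{-\Gamma_*}}{30(1+\Gamma_*)}. \tag{11}
$$

Conversely, let $\omega_c\tau_{\min}\le1/2$. For *every* $\tau\ge4\Gamma_*^2/\omega_c$ there is an elliptic sequence with all free periods at least $\tau_{\min}$ and

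$$
\sqrt{F(\omega\tau)}\le900\,\Gamma_*^2e^{-\Gamma_*}\,\frac{\omega}{\omega_c},\qquad0\le\omega\le\omega_c. \tag{12}
$$

For a fixed sharply cut off spectrum, the least error allowed by the spacing constraint obeys

$$
-\ln\chi_{\min}=\frac{\pi^3}{4\omega_c\tau_{\min}}+O\!\left(\ln\frac1{\omega_c\tau_{\min}}\right) \tag{13}
$$

as $\tau_{\min}\to0$, uniformly over these storage times. Shorter storage times do not improve the exponent.

The construction also applies to other controls. Let $\Phi(t)$ be the elliptic arc length above $[0,t]$, normalized so that $\Phi(t_j)=j\pi$. Replace a control Hamiltonian $H_0(t)$ by $\dot T(t)H_0(T(t))$, where $T(t)=\tau\sin^2[\Phi(t)/2N]$. This preserves the number of pulses and the net rotation, and it raises control amplitudes by at most a factor of $\pi/2$. Suppose a toggling-frame coefficient $y_0$ of the original control satisfies $|y_0|\le1$ and $\int_0^\tau y_0t^m\,dt=0$ for $0\le m<n$. After the replacement, its filter function obeys

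$$
\sqrt{F(\omega\tau)}\le4(1+\Gamma)\sqrt{2+N/\Gamma}\;e^{-\Gamma}\,\frac{\omega}{\omega_d-\omega},\qquad0\le\omega<\omega_d. \tag{14}
$$

For example, Kim and Marvian [9] proved that at most $3n$ interior Pauli pulses can cancel these moments on all three axes of a qubit. Equation (14) converts that cancellation at $\omega=0$ into suppression across the band. For noncommuting noise it controls only the term of first order in the coupling.

Finite pulses can be included in the model of Ref. [3], where $y=0$ during a pulse. Following the graded pulse lengths of Uhrig and Pasini [14], set $y=0$ wherever $\Phi$ lies within a fixed angle $\phi_0<\pi/2$ of a multiple of $\pi$, including the two ends. Equations (5) and (6) then hold unchanged. For nonoverlapping pulses of equal length $\tau_\pi$ centered at the $t_j$, we obtain only the weaker statement that $\sqrt F$ increases by at most $(\omega\tau_\pi)^2/4$.

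The prefactors in our bounds are not optimized, and they are too large to rank sequences of a few pulses. A search started from Eq. (3) may still gain a polynomial factor. The cutoff is also essential. Noise above $\omega_c$ adds at most $2\tau\sup_{\omega>\omega_c}S_\beta$ to $\chi$, by Parseval's identity, and this contribution can dominate. Soft cutoffs obey different limits [15].

In summary, one explicit family of sequences attains the optimal error exponent for sharply cut off dephasing noise, whether the limited resource is the number of pulses or their spacing. The corresponding optima for equal-length finite pulses, and for noncommuting noise beyond first order, remain open.

## Methods

### The elliptic phase

Put $x=1-2t/\tau$, $c=\omega_d\tau/2$ and $\nu=\omega\tau/2$, and let $\hat y(\nu)=\int_{-1}^1y\,e^{i\nu x}dx$. Then $\sqrt F=|\nu\hat y(\nu)|$. When $\omega_d=\omega_c$, the leakage is $\varepsilon=\int_0^c|\hat y|\,d\nu$.

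For any $a>1$, write $B=a^2-1$ and $p=cB$, and define

$$
\Phi(x)=c\int_x^1\sqrt{\frac{a^2-\xi^2}{1-\xi^2}}\,d\xi,\qquad
\Lambda=\Phi(-1)=c\int_0^\pi\sqrt{B+\sin^2\theta}\,d\theta,
$$

$$
\Gamma=c\int_1^a\sqrt{\frac{a^2-\xi^2}{\xi^2-1}}\,d\xi
=p\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1+B\sin^2\theta}}.
$$

The last equality uses $\xi^2=1+B\sin^2\theta$. Bounding the integrands and their derivatives at fixed $c$ gives

$$
\Lambda\ge\max(2ca,\pi c\sqrt B),\qquad
\frac{\partial\Lambda}{\partial p}\ge\frac{\pi}{2a},\qquad
\frac{\pi p}{4a}\le\Gamma\le\frac{\pi p}4,\qquad
\frac{\partial\Gamma}{\partial p}\le\frac\pi4. \tag{15}
$$

With $k=1/a$ we have $\Lambda=2ca\,\mathbf E(k)$. The elliptic sequence is therefore $y=\operatorname{sgn}\sin\Phi$, with $a$ chosen so that $\Lambda=\pi N$. The substitution $\xi=a\,\mathrm{dn}(u,k')$ gives $\Gamma=ca[\mathbf K(k')-\mathbf E(k')]$, which is the first form of Eq. (4). By Legendre's relation, the $k$-derivative of $[\mathbf K(k')-\mathbf E(k')]/\mathbf E(k)$ is $-\pi/[2k\mathbf E(k)^2]$. This gives the second form.

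For arbitrary $a>1$ and $\operatorname{Im}z>0$, define

$$
g(z)=-ic\int_1^z\sqrt{1-\frac{B}{\xi^2-1}}\,d\xi
$$

with the principal square root. The radicand avoids $(-\infty,0]$, so $g$ is analytic. It is continuous up to the real axis, and so is $g'$ except at $\pm1$. Its boundary values are as follows.

- On the *slit* $[-1,1]$, $g=i\Phi$.
- On the *gaps* $1<|x|<a$, $g'$ is real and $\operatorname{Re}g$ rises from $0$ to $\Gamma$ as $|x|$ grows. Here $\operatorname{Im}g=0$ on the right and $\operatorname{Im}g=\Lambda$ on the left.
- On the *rays* $|x|\ge a$, $\operatorname{Re}g=\Gamma$ and $g'=-ic\sqrt{1-B/(x^2-1)}$.

Extend $G=\operatorname{Re}g$ by $G(\bar z)=G(z)$. It is continuous everywhere and, by reflection across the gaps, harmonic off the slit and rays. Since $|1-\sqrt{1-\zeta}|\le|\zeta|$,

$$
|g'(z)+ic|\le\frac{p}{|z|^2-1}\qquad(|z|>1). \tag{16}
$$

Thus $g+icz$ has a limit at infinity. Evaluating it along a ray shows that $G-c|\operatorname{Im}z|$ tends to $\Gamma$. In particular, this difference is bounded.

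### Filter-function bounds

Let $\Lambda=\pi N$. For $\mu\ge1$ with $\mu N$ an integer, set $I_\mu(\nu)=\int_{-1}^1\sin(\mu\Phi)\,e^{i\nu x}dx$.

The function $e^{-\mu g}$ is real on both gaps. It therefore extends by reflection to a function $\Psi$ that is analytic off the slit and rays, with $|\Psi|=e^{-\mu G}$. Its values above and below the slit are $e^{\mp i\mu\Phi}$, so

$$
I_\mu(\nu)=\frac1{2i}\oint\Psi(z)e^{i\nu z}dz
$$

on a contour surrounding the slit. We expand this contour in two ways.

First, use the circle of radius $R=a+p$, together with both banks of the ray segments inside it. Integrating Eq. (16) inward from infinity gives $G\ge\Gamma+c|\operatorname{Im}z|-p/(R-1)$ on the circle, and $p/(R-1)\le1$. For $|\nu|\le c$, the integrand is thus at most $e^{-\mu(\Gamma-1)}$ on a contour of length at most $(2\pi+4)R$. Hence

$$
|I_\mu|\le(\pi+2)R\,e^{-\mu(\Gamma-1)}. \tag{17}
$$

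Second, suppose $\Delta=c-|\nu|>0$, and put $x_1=\sqrt{1+2p/\Delta}>a$. Use the vertical lines $\operatorname{Re}z=\pm x_1$, together with both banks of the ray segments between them. The horizontal segments at large height contribute nothing in the limit, because $G-c|\operatorname{Im}z|$ is bounded.

On the vertical lines, Eq. (16) gives $G\ge\Gamma+(c-\Delta/2)|\operatorname{Im}z|$. Each of the four half-lines therefore contributes at most $2e^{-\mu\Gamma}/\Delta$ to the contour integral. Each of the four banks has length

$$
x_1-a\le\frac{x_1^2-a^2}{2a}\le\frac{p}{a\Delta}\le\frac{4\Gamma}{\pi\Delta}.
$$

Adding the contributions,

$$
|I_\mu|\le\frac{4(1+\Gamma)}{c-|\nu|}\,e^{-\mu\Gamma}. \tag{18}
$$

As in the analysis of UDD by Yang and Liu [16], expand the square wave in odd harmonics:

$$
\hat y=\frac4\pi\sum_{m\ {\rm odd}}\frac{I_m}{m}.
$$

For $v\ge1$ we have $\sum_{m\,\rm odd}e^{-mv}/m=\operatorname{artanh}e^{-v}\le1.05\,e^{-v}$. Equation (18) now gives Eq. (6).

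By Eq. (15), $cR=ca+c^2B\le\pi N/2+N^2\le2N^2$. For $\Gamma\ge2$, Eq. (17) then gives $c|\hat y|\le19cR\,e^{-\Gamma}\le40N^2e^{-\Gamma}$. For $\Gamma<2$, the same bound follows from $c|\hat y|\le2c\le\pi N$. This proves Eq. (5).

### A comparison inequality

All the lower bounds follow from one statement, in which $\Lambda$ need not be a multiple of $\pi$.

**Lemma.** *Let $y:[-1,1]\to[-1,1]$ be measurable, and let $\varepsilon=\int_0^c|\hat y|\,d\nu$. Take any $a>1$ with $p\ge1$. If $y\equiv1$ or $y\equiv-1$ on an interval across which $\Phi$ changes by $\Delta\Phi>0$, then*

$$
\varepsilon\ge\frac{\pi}{16a}\left(1-\frac{\pi}{\Delta\Phi}\right)e^{-\Gamma}. \tag{19}
$$

The proof encodes $y$ in a bounded analytic function by exponentiating its Cauchy transform. This device comes from the Markov moment problem, and a related one underlies Logan's click modulation [17]. Step 2 is a boundary-maximum argument in the style of Jack's lemma [18]. The maximum principles used are standard [19].

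*Proof.* Put $\eta=\varepsilon e^\Gamma$. We may assume $\eta\le1/4$, since otherwise Eq. (19) is immediate.

*Step 1: removing the noise band.* Define

$$
C(z)=\int_{-1}^1\frac{y(x)\,dx}{z-x},\qquad w=\tanh(C/4).
$$

Off the slit $|\operatorname{Im}C|\le\pi$, so $|w|\le1$. For $\operatorname{Im}z>0$,

$$
C(z)=-i\int_0^\infty\hat y(-\nu)e^{i\nu z}d\nu.
$$

Split this integral at $\nu=c$, writing $C=C_{\rm lo}+C_{\rm hi}$. The function $C_{\rm lo}$ is entire, with $|C_{\rm lo}|\le\varepsilon$ and $|C_{\rm lo}'|\le c\varepsilon$ for $\operatorname{Im}z\ge0$. Also $|C_{\rm hi}|\le2e^{-c\operatorname{Im}z}/\operatorname{Im}z$.

Let $\tilde w=\tanh(C_{\rm hi}/4)$. Both $C/4$ and $C_{\rm hi}/4$ lie in the strip $|\operatorname{Im}\zeta|\le\pi/3$, where $|\tanh'\zeta|\le4$. Therefore $|\tilde w-w|\le\varepsilon$ and $|\tilde w|\le\min(1+\varepsilon,|C_{\rm hi}|)$.

It follows that $u=\tilde we^g$ is bounded and analytic in the upper half-plane. Let $M=\sup|u|$. At every point of the slit, $\limsup|u|\le1+\varepsilon$.

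*Step 2: $M\le(1+\varepsilon)e^{2\eta p}$.* Suppose $\lambda=\ln[M/(1+\varepsilon)]$ is positive. Along the real axis $u\to0$ at infinity, by the Riemann–Lebesgue lemma. Hence $|u(x_0)|=M$ at some real $x_0$ with $q=x_0^2-1>0$.

The two-constants theorem gives $\ln|u(z)|\le\ln M-\lambda h(z)$, where $h$ is the harmonic measure of the slit in the upper half-plane. As $v\downarrow0$, $h(x_0+iv)=2v/(\pi q)+o(v)$. So at $x_0$,

$$
\operatorname{Re}(u'/u)=0,\qquad\operatorname{Im}(u'/u)\ge\frac{2\lambda}{\pi q}.
$$

Writing $\tilde w'/\tilde w=\alpha_1+i\alpha_2$ at $x_0$, we obtain

$$
\alpha_1=-\operatorname{Re}g'(x_0),\qquad
\alpha_2\ge\frac{2\lambda}{\pi q}-\operatorname{Im}g'(x_0). \tag{20}
$$

We next bound $\alpha_2$ from above, using the fact that $C$ is real on the real axis near $x_0$. Put $b=C_{\rm hi}/2$ and $b(x_0)=b_1+ib_2$. Then $|b_2|\le\varepsilon/2$ and $|\operatorname{Im}b'(x_0)|\le c\varepsilon/2$. Since $\tilde w'/\tilde w=b'/\sinh b$,

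$$
\operatorname{Im}b'=\alpha_1\cosh b_1\sin b_2+\alpha_2\sinh b_1\cos b_2.
$$

Dividing by $\cosh b_1$ gives $|\alpha_2\tanh b_1|\cos b_2\le(c+|\alpha_1|)\varepsilon/2$. Moreover $\cos b_2>0.99$, and $G(x_0)\le\Gamma$ implies

$$
|\tanh b_1|\ge|\tanh(b_1/2)|\ge|\tilde w(x_0)|-\varepsilon\ge\tfrac34e^{-\Gamma}.
$$

Consequently

$$
|\alpha_2|\le0.7\,\eta\,(c+|\alpha_1|). \tag{21}
$$

If $q\le B$, then $\operatorname{Im}g'(x_0)=0$ and $|\alpha_1|=c\sqrt{(B-q)/q}$. Equations (20) and (21) give

$$
\lambda\le1.1\,\eta c\left[q+\sqrt{q(B-q)}\right]\le2\eta p.
$$

If $q>B$, then $\alpha_1=0$, and the same equations give

$$
\frac{2\lambda}{\pi q}+c\sqrt{1-B/q}\le0.7\,\eta c.
$$

Since $\eta\le1/4$, this forces $q\le3B/2$. Then $\lambda\le1.1\,\eta cq\le2\eta p$ again.

*Step 3: decay of $w$ away from the slit.* We now have $|w|\le Me^{-G}+\varepsilon$, in both half-planes by symmetry. Where $G=\Gamma$, this gives

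$$
|w|\le(M+\eta)e^{-\Gamma}\le e^{-(1-\sigma)\Gamma},\qquad\sigma=\frac{2\eta(1+p)}{\Gamma}.
$$

Consider the open set $\{G<\Gamma\}$ with the slit removed. It does not meet the rays, so $\ln|w|+(1-\sigma)G$ is subharmonic there. Its upper limit is at most zero on the slit and where $G=\Gamma$. It tends to $-\infty$ at infinity, because $w\to0$ and $G$ is bounded on this set. The maximum principle yields

$$
\ln|w|\le-(1-\sigma)G \tag{22}
$$

throughout the set, and in particular near the slit.

*Step 4: the phase of $w$.* Inside an interval on which $y\equiv\pm1$, $C$ continues analytically from above, with $\operatorname{Im}C=\mp\pi$. There $w$ stays on one open half of the unit circle, so its argument changes by at most $\pi$.

Both sides of Eq. (22) vanish on this interval. Comparing normal derivatives and using the Cauchy–Riemann equations gives $\partial_x\arg w\ge(1-\sigma)|\Phi'|$. Integration yields $(1-\sigma)\Delta\Phi\le\pi$. Finally, $p\ge1$ and Eq. (15) imply $\sigma\le16a\eta/\pi$, which proves Eq. (19). ∎

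### Optimality at fixed pulse number

Take $\omega_d=\omega_c$, and let $a,p,\Phi,\Gamma$ belong to the elliptic sequence. Suppose a competing sequence has no pulse inside one of its $N$ free periods. This is always so if the competitor has at most $n$ pulses.

Apply the Lemma on that period with $p_1=p+1$, that is, with $a_1^2=a^2+1/c$. Pointwise $|\Phi_1'|\ge(a_1/a)|\Phi'|$, so $\Delta\Phi_1\ge\pi a_1/a$ and

$$
1-\frac{\pi}{\Delta\Phi_1}\ge1-\frac a{a_1}\ge\frac1{2ca_1^2}.
$$

Equation (15) gives $\Gamma_1\le\Gamma+\pi/4$ and $ca_1\le ca+\frac12\le2N$. Hence

$$
\varepsilon\ge\frac{\pi e^{-\pi/4}}{32\,ca_1^3}\,e^{-\Gamma}\ge\frac{c^2e^{-\Gamma}}{180N^3}\equiv\varepsilon_0,
$$

which is Eq. (7).

If instead $2c\ge\pi N$, apply the Lemma with $p=1$. Then $a\le1.15$ and $\Gamma\le\pi/4$. One of the competitor's free periods has $\Delta\Phi\ge\Lambda/N\ge2c/N$, and Eq. (9) follows.

To pass from $\varepsilon$ to $\chi$, we must show that the leakage cannot concentrate near $\omega=0$, where $S_\beta$ may vanish. Let $f(v)=c\hat y(cv)$ on $[-1,1]$, so that $\|f\|_1=2\varepsilon$. Put $d=\lceil\max\{e^2c,\ln(8c/\varepsilon_0)\}\rceil$. The Taylor polynomial $P$ of degree $d-1$ satisfies

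$$
\|f-P\|_\infty\le2c\,(ec/d)^d\le\varepsilon/4.
$$

Expansion in Legendre polynomials gives $\|P\|_\infty\le(d^2/2)\|P\|_1$, and so $\|f\|_\infty\le\frac32d^2\varepsilon$. Frequencies below $\omega_0=\omega_c/(3d^2)$ therefore carry at most half of the leakage. The Cauchy–Schwarz inequality on the remaining frequencies yields

$$
\chi\ge\frac{\varepsilon_0^2}{2\pi}\left(\int_{\omega_0}^{\omega_c}\frac{d\omega}{S_\beta}\right)^{-1}.
$$

For $c\ge1$, Eq. (15) gives $\Gamma\le N^2$. Thus $d=O(N^2)$, and the integral is bounded by a power of $N$. In the other direction, Eq. (5) gives

$$
\chi\le\frac{3200N^4}{\pi\omega_c^2}\,e^{-2\Gamma}\int_0^{\omega_c}S_\beta\,d\omega
$$

for the elliptic sequence. Together these prove Eq. (8).

### Comparison with UDD

For UDD, $y(\cos\theta)=\operatorname{sgn}\sin N\theta$. The odd-harmonic expansion gives the Bessel form (cf. Ref. [2])

$$
\sqrt F=4N\Big|\sum_{m\ \rm odd}i^{mN}J_{mN}(\nu)\Big|.
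$$

Kapteyn's inequality and Debye's asymptotic formula [20] state that $|J_{mN}(mN\rho)|\le e^{-m\Gamma_U}$ and $J_N(N\rho)=e^{-\Gamma_U+O(\ln N)}$. The second holds locally uniformly for $0<\rho<1$. Integrating the first over the band, and the second over its top fraction $1/N$, gives the exponent in Eq. (10). For $\rho\ge1$, the band includes values of $\nu/N$ arbitrarily close to $1$, so the error is not exponentially small.

Equation (3) gives $\rho=\pi k/(2\mathbf E)\ge k$ and $d\ln\rho/dk=\mathbf K/(k\mathbf E)$. Using $\mathbf E\le\pi/2$ and $\mathbf K\le\pi/(2k')$,

$$
-\frac{d\Gamma}{d\ln\rho}=\frac{\pi^2N}{4\mathbf E\mathbf K}\ge Nk'\ge N\sqrt{1-\rho^2}=-\frac{d\Gamma_U}{d\ln\rho}.
$$

So $\Gamma-\Gamma_U$ decreases with $\rho$. As $\rho\to0$, $\Gamma/N=\ln(4/\rho)-1+o(1)$ and $\Gamma_U/N=\ln(2/\rho)-1+o(1)$. At $\rho=1$, tabulated elliptic integrals [20] give $k^2\approx0.653$ and $\Gamma\approx0.39N$.

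The shortest UDD period is $\tau_{\min}=\tau\sin^2(\pi/2N)$. For large $N$, the product $2\Gamma_U\omega_c\tau_{\min}$ therefore tends to $\pi^2\rho\,[\operatorname{arcosh}(1/\rho)-\sqrt{1-\rho^2}]$. Its maximum, about $2.73$, occurs at $\rho=\operatorname{sech}v$ with $v=2\tanh v>0$.

### Minimum pulse spacing

In physical time, with $\ell=p/(2\omega_d)$,

$$
\frac{d\Phi}{dt}=\omega_d\sqrt{1+\frac\ell t+\frac\ell{\tau-t}}. \tag{23}
$$

*Proof of Eq. (11).* We use only that $|y|\le1$ and that $y=1$ on $[0,\tau_{\min}]$. Take $\omega_d=\omega_c$ and $p=1+4\Gamma_*/\pi$. Across this first interval, Eq. (23) gives

$$
\Delta\Phi\ge\sqrt{2p\,\omega_c\tau_{\min}}=\pi\sqrt{p/(p-1)},
$$

so $1-\pi/\Delta\Phi\ge1/(2p)$. Also $\Gamma\le\pi p/4=\Gamma_*+\pi/4$.

Extending $y$ by zero to a longer interval leaves $\varepsilon$ unchanged. We may therefore let $\tau\to\infty$ in the Lemma, so that $a\to1$. The result is $\varepsilon\ge\pi e^{-\pi/4}e^{-\Gamma_*}/(32p)$, which implies Eq. (11).

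*Proof of Eq. (12).* Here $\Gamma_*\ge\pi^3/4$. Set

$$
\omega_d=\omega_c(1+1/\Gamma_*),\qquad\delta=\omega_d\tau_{\min}<0.57,\qquad p_0=\frac{\pi^2}{2\delta}-4\delta.
$$

Then $\Gamma_*-2.8\le\pi p_0/4\le\Gamma_*$. Since $c\ge2\Gamma_*^2\ge p_0^2$, we have $a_0=\sqrt{1+p_0/c}\le1+1/(2p_0)$.

By Eq. (15), $\Lambda$ changes by at least $\pi$ as $p$ runs over the positive interval $[p_0-2a_0,\,p_0]$. Choose $p$ in this interval so that $\Lambda$ is a multiple of $\pi$. The resulting elliptic sequence has

$$
\Gamma\ge\frac{\pi p}{4a_0}\ge\frac\pi4\left(p_0-\frac52\right)\ge\Gamma_*-5>1.
$$

Equation (6) now gives Eq. (12), because $(1+\Gamma)e^{-\Gamma}$ is decreasing and $6e^5<900$.

It remains to check the spacing. The rate (23) is symmetric about $\tau/2$ and decreases on the first half, so the first free period is the shortest. Since $\ell\le\tau-\tau_{\min}$, the rate is at most $\omega_d\sqrt{(\ell+2\tau_{\min})/t}$ for $t\le\tau_{\min}$. The phase accumulated by time $\tau_{\min}$ is thus at most $\sqrt{2p\delta+8\delta^2}\le\pi$, as required.

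*Proof of Eq. (13).* The upper bound on $\chi$ follows from Eq. (12). For the lower bound we need an estimate that is uniform in $\tau$.

Set $\omega_c=1$ and $Y(\zeta)=\int_0^\tau ye^{i\zeta t}dt$. Fix an integer $m\ge s/2$, and put $\varepsilon_m=\int_0^1\omega^m|Y|\,d\omega$. Then $\chi\ge(2A/\pi)\varepsilon_m^2$. We claim that, for $\Gamma_*$ sufficiently large depending only on $m$,

$$
\varepsilon_m\ge\Gamma_*^{-4m-18}e^{-\Gamma_*}. \tag{24}
$$

The case $m=1$ is the norm bounded in Ref. [5].

Suppose Eq. (24) fails, and consider $f(\zeta)=\frac12(1-\zeta^2)\zeta^mY(\zeta)$ in the upper unit half-disk. Since $|Y|\le1/\operatorname{Im}\zeta$, we have $|f|\le1$ on the arc. On the diameter, $\int|f|\le\varepsilon_m$.

Take $\zeta=\omega+i\gamma$ with $\gamma=\Gamma_*^{-2}$ and $|\omega|\le1-1/\Gamma_*$. Seen from $\zeta$, the arc has harmonic measure

$$
\vartheta=\frac2\pi\left[\arctan\frac{\gamma}{1-\omega}+\arctan\frac{\gamma}{1+\omega}\right]\le\frac2{\Gamma_*}\le\frac12.
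$$

On the diameter, harmonic measure has density at most $1/(\pi\gamma)$. Subharmonicity of $\ln|f|$ and Jensen's inequality give

$$
|f(\zeta)|\le(\Gamma_*^2\varepsilon_m)^{1-\vartheta}\le e^2\,\Gamma_*^{-2m-8}e^{-\Gamma_*}.
$$

As $|(1-\zeta^2)\zeta^m|\ge\gamma^{m+2}$, it follows that $|Y(\zeta)|=O(\Gamma_*^{-4}e^{-\Gamma_*})$.

Now localize $y$ in time. Let $r=\lceil2\Gamma_*\rceil$ and $L=er\Gamma_*$. Let $\varphi$ be the indicator of $[-L,\tau_{\min}+L]$ convolved with $r$ uniform probability densities on $[-e\Gamma_*,e\Gamma_*]$. Then $0\le\varphi\le1$, and $\varphi=1$ on $[0,\tau_{\min}]$. Because $\gamma L=O(1)$, its Fourier transform obeys

$$
|\hat\varphi(\omega'-i\gamma)|\le O(\Gamma_*^2)\min\{1,(e\Gamma_*|\omega'|)^{-r}\}.
$$

The transform of $y\varphi$ at frequency $\omega$ is

$$
\frac1{2\pi}\int Y(\omega-\omega'+i\gamma)\,\hat\varphi(\omega'-i\gamma)\,d\omega'.
$$

Let $|\omega|\le1-2/\Gamma_*$. The range $|\omega'|\le1/\Gamma_*$ contributes $O(\Gamma_*^{-2}e^{-\Gamma_*})$. The rest contributes $O(\Gamma_*^4e^{-2\Gamma_*})$, using $|Y|\le1/\gamma$. So $y\varphi$ has leakage $O(\Gamma_*^{-2}e^{-\Gamma_*})$ below the cutoff $1-2/\Gamma_*$.

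However, the proof of Eq. (11) applies to $y\varphi$ with this cutoff, for which the exponent is $\Gamma_*+O(1)$. It bounds the same leakage from below by a constant times $\Gamma_*^{-1}e^{-\Gamma_*}$. This contradiction proves Eq. (24), and with it Eq. (13).

### Other controls and finite pulses

In the variable $x$, expand $y_0(\cos\theta)=\sum_{j\ge1}h_j\sin j\theta$. The coefficients are $h_j=\frac2\pi\int_{-1}^1y_0U_{j-1}\,dx$, where $U_{j-1}$ is a Chebyshev polynomial of the second kind. The moment conditions give $h_j=0$ for $j<N$, and Parseval's identity gives $\sum h_j^2\le2$.

The new control has propagator $U_0(T(t))$, where $U_0$ is the original propagator. Its toggling-frame coefficient is therefore

$$
y=y_0\big(\cos(\Phi/N)\big)=\sum_{j\ge N}h_j\sin(j\Phi/N).
$$

The series converges in $L^2(dx)$ because $|\Phi'|\ge c$. Apply Eq. (18) with $\mu=j/N$, and use

$$
\sum_{j\ge N}|h_j|e^{-j\Gamma/N}\le\frac{\sqrt2\,e^{-\Gamma}}{\sqrt{1-e^{-2\Gamma/N}}}\le\sqrt{2+N/\Gamma}\;e^{-\Gamma}.
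$$

This proves Eq. (14).

For the amplitude bound, write $x=\cos\theta$. On $[0,\pi/2]$, the function $\Phi/N$ is convex in $\theta$ and agrees with $\theta$ at both endpoints. Hence $\sin(\Phi/N)\le\sin\theta$, and by symmetry this holds on $[0,\pi]$. Therefore

$$
\dot T=\frac{c\sqrt{a^2-x^2}}{N}\,\frac{\sin(\Phi/N)}{\sin\theta}\le\frac{ca}N\le\frac\pi2.
$$

For graded pulses, the $m$th harmonic of the square wave is multiplied by $\cos m\phi_0$, so the proofs of Eqs. (5) and (6) are unchanged. For equal pulses, let $f_0$ be the complex filter amplitude for instantaneous pulses, with $|f_0|^2=F$. The finite-pulse formula of Ref. [3] replaces it by

$$
f_0\cos\frac{\omega\tau_\pi}2+\left(1-\cos\frac{\omega\tau_\pi}2\right)\left[1+(-1)^{n+1}e^{i\omega\tau}\right],
$$

whose modulus is at most $|f_0|+(\omega\tau_\pi)^2/4$.

## References

[1] L. Viola and S. Lloyd, Phys. Rev. A **58**, 2733 (1998).

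[2] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007); New J. Phys. **10**, 083024 (2008).

[3] M. J. Biercuk, H. Uys, A. P. VanDevender, N. Shiga, W. M. Itano and J. J. Bollinger, Nature **458**, 996 (2009); arXiv:0812.5095.

[4] H. Uys, M. J. Biercuk and J. J. Bollinger, Phys. Rev. Lett. **103**, 040501 (2009).

[5] K. Khodjasteh, T. Erdélyi and L. Viola, Phys. Rev. A **83**, 020305 (2011); T. Erdélyi, K. Khodjasteh and L. Viola, arXiv:1006.4323.

[6] Ł. Cywiński, R. M. Lutchyn, C. P. Nave and S. Das Sarma, Phys. Rev. B **77**, 174509 (2008).

[7] S. Pasini and G. S. Uhrig, Phys. Rev. A **81**, 012309 (2010); Y. Pan, Z.-R. Xi and W. Cui, Phys. Rev. A **81**, 022309 (2010); D. Stefanatos and E. Paspalakis, arXiv:2612.48293.

[8] G. S. Uhrig and D. A. Lidar, Phys. Rev. A **82**, 012301 (2010).

[9] L. Kim and M. Marvian, arXiv:2602.05343, Theorem 1.

[10] T. E. Hodgson, L. Viola and I. D'Amico, Phys. Rev. A **81**, 062321 (2010).

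[11] A. Bonami and A. Karoui, Appl. Comput. Harmon. Anal. **42**, 1 (2017); arXiv:1509.02646.

[12] D. Kosloff and H. Tal-Ezer, J. Comput. Phys. **104**, 457 (1993); N. Hale and L. N. Trefethen, SIAM J. Numer. Anal. **46**, 930 (2008).

[13] K. Khodjasteh, J. Sastrawan, D. Hayes, T. J. Green, M. J. Biercuk and L. Viola, Nat. Commun. **4**, 2045 (2013); arXiv:1206.6087.

[14] G. S. Uhrig and S. Pasini, New J. Phys. **12**, 045001 (2010).

[15] Z.-Y. Wang and R.-B. Liu, arXiv:1210.1338.

[16] W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

[17] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977); B. F. Logan, AT&T Bell Lab. Tech. J. **63**, 401 (1984).

[18] I. S. Jack, J. London Math. Soc. (2) **3**, 469 (1971).

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

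[20] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Chaps. 9 and 17.
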